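# One move suffices: a sharp Markov theorem for book links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aranda, Binns and Doig proved that two book links of the same type are related by book link isotopies, stabilizations and destabilizations. We show that if every component has a critical point, then any one of the four Markov moves suffices. In particular, each of the two links is an iterated positive stabilization of the other. For arbitrary book links we determine exactly when positive moves suffice. We also answer their question about book links that need exactly $k$ stabilizations.

## 1. Introduction

Let $Y$ be a closed connected oriented 3-manifold with an open book $(B,p)$, where $p:Y\setminus B\to\mathbb R/2\pi\mathbb Z$. A *book link* is a smooth link $\lambda\subset Y\setminus B$ whose *angle* $p|_\lambda$ is a Morse function. We write $\simeq$ for isotopy through book links. All moves are understood up to $\simeq$. The *braid index* is the least number of intersections with a page within a $\simeq$-class.

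Links are oriented and their components are numbered. Let $d=(d_i)$, where $d_i$ is the number of local maxima on the $i$-th component. That component is *folded* if $d_i>0$ and *braided* if $d_i=0$. As usual, braided components are oriented so that the angle increases. Two book links have the same *type* if they are isotopic in $Y$ and have the same vector $d$.

The four *Markov moves* are positive and negative stabilization of a monotone arc, and their inverses.

### Known results

For closed braids ($d=0$), Markov's theorem was extended to all open books by Skora [Sk] and Sundheim [Su]. Positive Markov moves generate exactly transverse isotopy. This is due to Orevkov–Shevchishin [OS] and Wrinkle [Wr] in $S^3$, and to Pavelescu [Pa] in general. Birman [Bi] proved a stable equivalence theorem for plats, in which $d$ is allowed to change.

For book links with fixed $d$, the best result I know is the following.

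> **Theorem** (Aranda–Binns–Doig [ABD, Theorem 1.2]). Book links of the same type are related by Markov moves.

Doig and Gehringer [DoG] proved related results for split and composite book links, using exchange moves.

### New results

A *tip move*, defined in §2, pushes one critical point across the binding.

**Theorem A.** *Let $\lambda_0,\lambda_1$ be book links of the same type, with every component folded.*

1. *Mark one local maximum on each component of $\lambda_0$. Then $\lambda_0$ can be turned into $\lambda_1$ by tip moves at the marked maxima.*
2. *Fix any one of the four Markov moves. Then $\lambda_0$ can be turned into $\lambda_1$ using only that move.*
3. *Fix a sign. Then $\lambda_0$ and $\lambda_1$ have a common iterated stabilization in which all stabilizations have that sign and are performed on ascending arcs.*

Part 2 is possible because stabilizing an ascending arc raises the degree of the angle, while stabilizing a descending arc lowers it. It fails for every type with a braided component, since a fixed move changes the degree of that component in only one direction.

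By part 3, an invariant that is unchanged by positive stabilization of ascending arcs depends only on the type, once all components are folded. So the self-linking number has no analogue with this invariance that distinguishes such links within a type; compare [ABD, Question 5].

For general book links there is an exact criterion. Let $\xi$ be the contact structure supported by the open book, with the conventions of §4.

**Theorem B.** *Two book links with the same vector $d$ are related by positive stabilizations and positive destabilizations if and only if they are joined by a smooth isotopy during which the braided components stay transverse to $\xi$.*

Question 6 of [ABD] asks whether, for all $k$ and $n$, there are book links of braid index $n$ that become isotopic only after exactly $k$ stabilizations. The case $k=0$ is trivial, and the answer is yes in general.

**Theorem C.** *In every open book, and for all $n\ge0$ and $k\ge1$, there are two book links of the same type and of braid index $n$ with the following properties. They become book link isotopic after $k$ stabilizations of each. Every sequence of Markov moves joining them has length at least $2k$.*

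The examples in Theorem C have $n+k$ components. We do not settle that question for knots.

Our proofs use the Markov theorems for closed braids, but not the theorem of [ABD], which we recover along the way.

## 2. Local moves

A *box* for a link $\lambda$ is a smooth embedding $\Omega\times J\to Y$, with coordinates $(w,z)$, such that:

- $\Omega\subset\mathbb C$ is a smooth compact convex disc with $0$ in its interior, and $J$ is a compact interval;
- inside the box, $B=\{w=0\}$ and $p=\arg w$;
- $\lambda$ meets the box in the graph of a smooth map $w:J\to\operatorname{int}\Omega\setminus\{0\}$, traversed with $z$ increasing.

The *sign* $\varepsilon$ of the box is $+1$ if the embedding preserves orientation, and $-1$ otherwise. Let $\theta:J\to\mathbb R$ be a lift of $\arg w$. The *increment* of the graph is $\Delta=\int_J\theta'$. When $\lambda$ is a book link, we require the ends of the graph to be regular points. Two graphs have the *same ends* if they agree near $\partial J$.

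**Lemma 2.1.** *Suppose two graphs in a box have the same ends, the same increment, and Morse angles with the same number of critical points. Then they are joined by a book link isotopy supported in the box.*

*Proof.* Write each graph as $w=\rho\, r_\Omega(\theta)e^{i\theta}$, where $r_\Omega$ is the radial function of $\Omega$ and $0<\rho<1$. The two lifts $\theta$ can be chosen to agree near both ends. Precompose one graph with an isotopy of $J$, supported in the interior, so that the critical points coincide. The two functions $\theta'$ now have the same signs and the same simple zeros. Interpolate $\theta$ and $\rho$ linearly. Graphs are always embedded. ∎

Now replace the graph by one with the same ends, with a Morse angle having the same number of critical points, and with increment $\Delta\pm2\pi$.

- If there is no critical point, this is a **Markov move**. It is a stabilization if $|\Delta|$ grows, and its sign is $\varepsilon\operatorname{sgn}\Delta$. This is the usual move: a monotone arc next to $B$ gains or loses one turn of a right-handed (positive) or left-handed (negative) helix.
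- If there is exactly one critical point, we call it a **tip move**. It is *raising* if $\Delta$ increases. The remaining tip moves are the inverses of raising ones.

Both kinds of move are realized by smooth isotopies in the box, namely straight-line homotopies of graphs. Tip moves occur implicitly when Alexander's braiding trick is applied to part of an arc, as in [DoG, Figure 1].

**Proposition 2.2.** *Suppose $\lambda'$ is obtained from $\lambda$ by a raising tip move. Then $\lambda'$ is obtained from $\lambda$ by a stabilization of an ascending arc, of either prescribed sign. It is also obtained by a destabilization of a descending arc, of either prescribed sign. Hence every tip move is an instance of each of the four Markov moves.*

*Proof.* Let the box have sign $\varepsilon$. Add a full turn to an ascending subarc of the graph of $\lambda$. This is a stabilization of sign $\varepsilon$, and the result is $\lambda'$ by Lemma 2.1. Likewise, adding a backward turn to a descending subarc of the graph of $\lambda'$ is a stabilization of sign $-\varepsilon$, and the result is $\lambda$.

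It remains to realize the same tip move in a box of sign $-\varepsilon$. Take $J=[-1,1]$, and let $e=\pm1$ be the sign of $\theta'(1)$. For small $\eta>0$, choose a smooth map $u:J\to\operatorname{int}\Omega$ with the same ends as $w$, such that
$$u(s)=s+ies^3\qquad(|s|\le\eta).$$
For $s\neq0$ we require that $u(s)\ne0$ and that $(\arg u)'$ has the sign of $es$. We are free to add turns on either side of $0$, and the two sides contribute to the increment with opposite signs.

Put $\delta=\eta/4$. Let $\chi$ be a cutoff supported in $(-\delta,\delta)$ and equal to $1$ near $0$, and set $u_c=u+ic\chi$. Near $0$,
$$\operatorname{Im}(\overline{u_c}\,u_c')=2es^3-c .$$
Thus for small $c\ne0$ the angle of $u_c$ has exactly one critical point, and it is nondegenerate. For small $c>0$, the increment of $u_{-c}$ exceeds that of $u_c$ by $2\pi$. By Lemma 2.1, we can choose the numbers of turns so that $u_c$ represents $\lambda$ and $u_{-c}$ represents $\lambda'$.

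Choose a smooth $h:J\to J$ with $h(s)=s$ for $|s|\ge\eta$, with $|h(s)|<\eta$ for $|s|<\eta$, and with $h(s)=-s$ for $|s|\le2\delta$. Consider the arcs
$$s\longmapsto\bigl(u_{\pm c}(s),\,(1-t)s+t\,h(s)\bigr),\qquad 0\le t\le1 .$$
They are embedded, because $\operatorname{Re}u_{\pm c}(s)=s$ for $|s|\le\eta$, and the remaining parts are graphs over $|z|>\eta$. Their angles do not depend on $t$. So these are book link isotopies.

At $t=1$, the region $\{|w|\le2\delta,\ |z|\le\delta\}$ meets each arc exactly in its part $|s|\le\delta$. With coordinates $(w,-z)$ this region is a box of sign $-\varepsilon$, and the two links differ by a raising tip move in it. ∎

### Zigzags

Fix a Morse function $g:\mathbb R\to\mathbb R$ with two critical points and with $g(t)=t$ for $|t|\geq 1$. Near a regular point of $\lambda$, choose centred coordinates $(t,v,\theta)$ such that $\theta=p+\text{const}$ and $\lambda=\{v=0,\ \theta=t\}$. *Inserting a zigzag* replaces this arc by $\{v=0,\ \theta=\delta g(t/\delta)\}$, for small $\delta>0$.

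**Lemma 2.3.** *Up to $\simeq$, the result depends only on the class of $\lambda$ and on the component. In a box on that component, it is represented by any Morse graph with the same ends, the same increment and two more critical points.*

*Proof.* The germs of such coordinates at a point form a space with two path components. They are exchanged by $v\mapsto-v$, which preserves the zigzag. The construction works continuously in compact families. So it commutes with book link isotopy and depends at most on the monotone arc containing the point.

Near a critical point, choose coordinates in which $\lambda=\{v=0,\ \theta=\pm t^2\}$. A zigzag on either side can be taken to be the graph of a function $\theta(t)$ with three critical points. The proof of Lemma 2.1 joins these two functions. So the monotone arc does not matter.

In a box, the coordinates $t=\theta(z)-\theta(z_0)$ and $v=|w|-|w(z)|$ give a zigzag that is again a graph. Now apply Lemma 2.1. ∎

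For a closed braid $\beta$, let $Z^d\beta$ be the result of inserting $d_i$ zigzags in the $i$-th component, for each $i$. Sliding the zigzags around a component permutes its maxima cyclically.

## 3. Straightening by tip moves

**Proposition 3.1.** *Let $\lambda$ be a book link with vector $d$ and with a marked maximum on each folded component. Then raising tip moves at the marked maxima turn $\lambda$ into $Z^d\beta$, for some closed braid $\beta$.*

We first put $\lambda$ in a form modelled on arc presentations [Cr]. This reduces the problem to one about functions on circles.

*Proof.* **Step 1: a normal form.** Choose a neighbourhood $U=\{|w|\le2\}\times S^1$ of one binding component, with $p=\arg w$. Choose a flow $\phi^t$ on $Y\setminus B$ that increases $p$ at unit speed and is the standard rotation on $U$ and near the rest of $B$.

The flow identifies $Y\setminus B$, cut along a regular page $\Sigma$, with $\Sigma\times[0,2\pi]$. The surface $\Sigma$ is connected. Let $C\subset\Sigma$ be the circle $|w|=1$. A *chord* is an embedded arc in $\Sigma\setminus\{|w|<1\}$ that meets $C$ transversely and exactly in its two endpoints.

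Put the critical points on distinct pages, and view $\lambda$ as a movie of finite subsets of $\Sigma$. Between critical pages the movie is a path in a configuration space, and a homotopy of this path rel endpoints is a book link isotopy. Near a critical page, two points are born or die along an embedded arc, and we may assume that the other points are at rest.

We claim that, up to $\simeq$, the movie is a succession of *scenes* of two kinds:

- one point runs along a chord;
- two points are born, or die, along a chord.

During a scene all other points rest on $C$. Between scenes all points rest on $C$.

At a critical page, an ambient isotopy of $\Sigma$ carries the arc to a chord and the other points into $C$. Apply it near that page, tapering it off on both sides. In the same way, move the points on the cutting page into $C$.

What remains are surface braids between configurations on $C$. Any two such configurations of equal size are joined by scenes of the first kind, so it is enough to treat generators of the surface braid group. This group is generated by half twists of adjacent points and by pushes of one point around simple loops generating $\pi_1\Sigma$ (see [Be]). A half twist takes three scenes: one point jumps over its neighbour, and then each moves to its final place. A push takes two scenes: the point follows the loop to a nearby vacant place, and returns along a short chord. This proves the claim.

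By adding trivial excursions, we make every component take part in a scene. Each component then consists alternately of scenes and *rests*. Shift the rests slightly along $C$, so that they occur at pairwise distinct places $z_1,\dots,z_m$. For small $\delta$, put
$$Q_j=\{|w|\le1+\delta,\ |z-z_j|\le\delta\}.$$

Define a smooth link $\mu$ as follows. Replace each scene by its chord, placed in a single page. Replace the $j$-th rest by a graph $w=e^{i\theta(z)}$ in $Q_j$, where $\theta$ is weakly monotone, is constant near its ends, and follows the rest from the page of the preceding chord to that of the next. Finally, bend the ends of the chords within their pages, so that they join these graphs smoothly and otherwise avoid the $Q_j$. The $Q_j$ are then disjoint boxes for $\mu$.

**Step 2: describing links by their angles.** Parametrize $\mu$ by a union of circles $S$, and put $\theta_0=p\circ\mu$. Let $J_j=\mu^{-1}(Q_j)$, and let $H$ be the closure of $S\setminus\bigcup J_j$. The function $\theta_0$ is locally constant on $H$. Choose a base point inside each component of $H$, and let $I_j\supset J_j$ be the interval between consecutive base points.

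Fix a small $\tau>0$. Call a smooth map $\vartheta:S\to\mathbb R/2\pi\mathbb Z$ *admissible* if $\vartheta=\theta_0$ at the base points and $|\vartheta'|<\tau$ on $H$. For such a map, set
$$\mu_\vartheta(s)=\phi^{\vartheta(s)-\theta_0(s)}(\mu(s)).$$
On $H$ we use the small real value of the exponent. In the boxes only its class modulo $2\pi$ matters.

The map $\mu_\vartheta$ has angle $\vartheta$. It is an embedding, because it is $C^1$-close to $\mu$ on $H$, the boxes are invariant under the flow, and each box contains a graph.

A *pattern* is a finite subset of $S$ together with signs on the complementary components, such that the sign changes at each point of the subset. A *state* is a pattern together with numbers
$$a_j\in\int_{I_j}\theta_0'+2\pi\mathbb Z\qquad(1\le j\le m).$$
A state is *good* if, for each $j$, one of the following holds:

- $\operatorname{int}J_j$ contains a point of the pattern;
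- it contains none, and $a_j$ is nonzero and has the sign of the pattern on $\operatorname{int}J_j$.

An admissible Morse function $\vartheta$ *realizes* the state if the zeros and signs of $\vartheta'$ are given by the pattern and $\int_{I_j}\vartheta'=a_j$ for all $j$. We need four facts.

*(i) A good state determines a book link up to $\simeq$.* Take a very small function $f$ on $S$ with simple zeros and the given pattern. Inside each $J_j$, add a bump function that has the sign of $f$ on its support, so that the integral over $I_j$ becomes $a_j$. Goodness makes this possible, and integration gives a realization. The derivatives of realizations form a convex set, so all realizations give isotopic book links.

*(ii) Moving the pattern by an isotopy through good states, with the $a_j$ fixed, does not change this class.* For a short time we can transport the derivative of a realization along with the pattern. We correct its integrals by small multiples of bump functions supported in the $J_j$, away from the zeros. By convexity, a partition of unity in time combines these local families into a book link isotopy.

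*(iii) If a maximum $M$ lies in $\operatorname{int}J_j$, then adding $2\pi$ to $a_j$ is a raising tip move at $M$.* Add a bump of mass $2\pi$ to $\vartheta'$ just before $M$, and use a sub-box that contains the bump and has $M$ as its only critical point.

*(iv) The link $\lambda$ comes from a good state.* Take as pattern points the base points of the birth and death chords, take the signs from $\lambda$, and put $a_j=\int_{I_j}\theta_0'$. This state is good. If $\vartheta$ realizes it, then $\vartheta-\theta_0$ has a real lift vanishing at all base points, and $\theta_0+t(\vartheta-\theta_0)$ is also a realization for $0<t\le1$. For small $t$, the corresponding link has the movie of Step 1, up to timing and small displacements near $C$.

**Step 3: sweeping.** Start from the state in (iv), and treat the folded components one at a time.

Move the marked maximum $M$ forward around its circle. Push ahead of it all pattern points that it catches up with. Keep these points in a cluster, with $M$ at the rear, that is shorter than every $J_j$. Whenever $M$ is inside some $J_j$, use (iii) until $a_j>0$.

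The state stays good. To see this, suppose that at some moment $\operatorname{int}J_j$ contains no pattern point. If the cluster has not yet entered $J_j$, then nothing has changed there. Otherwise the last point to leave was $M$. In that case $a_j>0$, and the sign on $\operatorname{int}J_j$ is positive, since it is the sign just before a maximum.

After one circuit, every $a_j$ on this circle is positive and the cluster contains all $2d_i$ critical points. Continue until the cluster lies inside a single $J_j$.

When all folded components have been treated, choose a realization whose derivative is very small on $H$. Then each box containing a cluster has positive increment, and the link ascends outside the clusters. Replace the graph in each such box by an ascending graph with the same ends and increment. This gives a closed braid $\beta$, and by Lemma 2.3 our link is $Z^d\beta$. ∎

## 4. Proofs of Theorems A and B

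### Results used

We follow the usual convention, as in [Pa], for regarding closed braids as transverse links. The Thurston–Winkelnkemper construction gives supported contact structures $\xi_K$ that are standard near $B$ and, as $K\to\infty$, approach the tangent planes of the pages away from $B$. Any compact family of closed braids is positively transverse to $\xi_K$ for all large $K$. By Gray's theorem, our statements do not depend on the choice of large $K$, and we write $\xi$.

**(M1)** [Sk], [Su]; see also [Pa]. *Closed braids that are isotopic in $Y$ are related by braid isotopies and Markov moves.*

**(M2)** [Pa]. *Closed braids that are transversely isotopic in $(Y,\xi)$ are related by braid isotopies, positive stabilizations and positive destabilizations.*

Both statements respect the numbering of components: the proof in [Pa] deforms a given isotopy into one of the required kind.

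We also use two standard local facts. A positive Markov move is realized by a transverse isotopy supported near the move, and a negative stabilization is a transverse stabilization. These take place in a standard neighbourhood of $B$, exactly as in $S^3$; see [OS], [Et].

**(M3)** [FT] for $\mathbb R^3$, [DiG] in general. *Smoothly isotopic oriented Legendrian knots in a contact 3-manifold become Legendrian isotopic after stabilizations.*

The same follows for links. Break the isotopy into steps that move one component at a time, make the intermediate links Legendrian, and apply (M3) in the complement of the other components. Now take Legendrian approximations and transverse push-offs [Et]. It follows that smoothly isotopic transverse links become transversely isotopic after transverse stabilizations.

### Transferring braid moves

**Lemma 4.1.** *Let $\beta'$ be a stabilization, of either sign, of the $i$-th component of a closed braid $\beta$. If $d_i>0$, then $Z^d\beta'$ is obtained from $Z^d\beta$ by one raising tip move, at any prescribed maximum of that component. If $d_i=0$, it is obtained by a stabilization of the same sign.*

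*Proof.* By Lemma 2.3, we may put the zigzags of the $i$-th component in the box of the stabilization, and all other zigzags outside it. The case $d_i=0$ is then clear. If $d_i>0$, perform a raising tip move in a sub-box around the prescribed maximum. The resulting graph has the same ends, increment and number of critical points as that of $Z^d\beta'$. Apply Lemma 2.1. ∎

### Proof of Theorem A

First let $\lambda_0,\lambda_1$ be any book links of the same type, and mark a maximum on each folded component of each. Proposition 3.1 turns $\lambda_j$ into $Z^d\beta_j$. The closed braids $\beta_0,\beta_1$ are isotopic in $Y$, so by (M1) they are related by Markov moves.

Lemma 4.1 converts these into moves from $Z^d\beta_0$ to $Z^d\beta_1$. Slide the zigzags so that the two markings of $Z^d\beta_1$ agree, and then reverse the straightening of $\lambda_1$. This proves the following statement.

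> *Any two book links of the same type are related by tip moves at the marked maxima and Markov moves on braided components.*

Together with Proposition 2.2, this recovers the theorem of [ABD]. If every component is folded, it is part 1. Part 2 follows from part 1 and Proposition 2.2.

For part 3, we recall why $\beta_0$ and $\beta_1$ have a common iterated stabilization $\beta$. By (M1) and induction, it suffices to show that two single stabilizations of a closed braid have a common single stabilization.

A braid isotopy extends to a page-preserving ambient isotopy fixed near $B$, and this carries boxes to boxes. So we may assume that both moves are performed on the same representative. By Lemma 2.1, each move can be performed in an arbitrarily thin sub-box around any radial segment $[0,w(z)]\times\{z\}$ with $z\in\operatorname{int}J$. Choose the two segments in different pages and with different endpoints on $B$. They are then disjoint, so the two moves commute.

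By Proposition 3.1 and Lemma 4.1, raising tip moves now turn both $\lambda_0$ and $\lambda_1$ into $Z^d\beta$. By Proposition 2.2, each of these moves is a stabilization of an ascending arc with the prescribed sign. ∎

### Proof of Theorem B

Call an isotopy *allowed* if the components with $d_i=0$ stay transverse to $\xi$. Book link isotopies are allowed. Positive Markov moves on braided components are realized by allowed isotopies. So are all moves and zigzag insertions on components with $d_i>0$, since they fix the other components. This proves necessity.

Conversely, suppose that an allowed isotopy joins $\lambda_0$ to $\lambda_1$. Straighten $\lambda_j$ to $Z^d\beta_j$ by Proposition 3.1. Write $\beta_j=\gamma_j\cup\nu_j$, where $\gamma_j$ consists of the components with $d_i=0$. By the previous paragraph, there is an allowed isotopy $\gamma_t\cup\nu_t$ from $\beta_0$ to $\beta_1$.

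Extend the transverse isotopy $\gamma_t$ to an ambient contact isotopy $\psi_t$. Then $\beta_0$ is transversely isotopic to $\gamma_1\cup\psi_1(\nu_0)$. Moreover, $\psi_1\psi_t^{-1}(\nu_t)$ is a smooth isotopy from $\psi_1(\nu_0)$ to $\nu_1$ in $Y\setminus\gamma_1$.

Apply the transverse form of (M3) in $Y\setminus\gamma_1$. It shows that $\beta_0$ and $\beta_1$ become transversely isotopic after negative stabilizations of components with $d_i>0$. By (M2), they are therefore related by Markov moves in which every negative move occurs on a component with $d_i>0$.

By Lemma 4.1, $Z^d\beta_0$ and $Z^d\beta_1$ are related by tip moves and positive Markov moves. Hence so are $\lambda_0$ and $\lambda_1$. Every tip move is a positive stabilization by Proposition 2.2. ∎

## 5. Proof of Theorem C

We construct two book knots that each miss a page, are not book link isotopic, and become so after one stabilization each. The idea that turning a 2-bridge position upside down can change it comes from Schubert's classification [Sch]. We verify what we need directly.

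### Two tangles

Products of tangles are read from top to bottom, $\otimes$ denotes juxtaposition, $1_m$ denotes $m$ vertical strands, and the $\sigma_i$ are the braid generators. For tangles, $\simeq$ means isotopy rel ends through tangles with Morse height function. Put
$$T=(1\otimes\cap)\,\sigma_1^2\sigma_2^{-3}\,(\cup\otimes1),\qquad
T'=(\cap\otimes1)\,\sigma_2^{-3}\sigma_1^2\,(1\otimes\cup).$$
Each is a single arc from top to bottom, with one maximum and one minimum.

**Lemma 5.1.** *The tangles $T$ and $T'$ become equivalent under $\simeq$ after one zigzag is inserted in each.*

*Proof.* Let $N=(1\otimes\cap)(1_2\otimes\cap\otimes1)$, a vertical strand beside two nested caps. For 3-braids $b,c$, put
$$L(b,c)=N\,(b\otimes1_2)\,(\cup\otimes1_3)\,c\,(1\otimes\cup).$$
Sliding a crossing over the nested caps gives $N\sigma_2^{\pm1}\simeq N\sigma_4^{\pm1}$. Since $\sigma_4$ commutes with $b\otimes1_2$,
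$$L(\sigma_2^{\pm1}b,c)\simeq L(b,\sigma_2^{\pm1}c).$$

Let $F_m$ be the full twist on $m$ strands, so $F_2=\sigma_1^2$. If a Morse tangle $A$ has $m$ top ends and $l$ bottom ends, then rotating it once about the vertical axis gives $F_mA\simeq AF_l$. Taking $A=1_2\otimes\cap$ gives $N\sigma_1^2\simeq N(F_4\otimes1)$. Taking $A=(b\otimes1)(\cup\otimes1_2)$ then gives
$$L(\sigma_1^2b,c)\simeq L(b,\sigma_1^2c).$$

Hence $L(\sigma_1^2\sigma_2^{-3},1)\simeq L(1,\sigma_2^{-3}\sigma_1^2)$. The left side is $T$ with the zigzag $(\cap\otimes1)(1\otimes\cup)$ on its third strand. The right side is $T'$ with the zigzag $(1\otimes\cap)(\cup\otimes1)$ on top. ∎

### An invariant

Consider a knot in $\mathbb R^3$ whose height function is Morse with exactly two maxima. Project it generically to a vertical plane. A *Fox 7-colouring* labels the arcs of the diagram by elements of $\mathbb F_7$, so that at each crossing the two under-colours add up to twice the over-colour.

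A colouring is determined by its values at the two maxima, and also by its values at the two minima. Suppose that a nonconstant colouring exists. It is then unique up to affine maps of $\mathbb F_7$, so
$$\kappa=\frac{\text{difference of the colours at the minima}}{\text{difference of the colours at the maxima}}\in\mathbb F_7^\times/\{\pm1\}$$
is well defined.

**Lemma 5.2.** *The value $\kappa$ is invariant under isotopy through Morse knots.*

*Proof.* Carry the colouring along a generic such isotopy. The colour $a$ at a maximum can change only when that maximum passes under another strand at its own height. It must then be the lower maximum.

The part of the knot above it is a single arc whose only critical point is the other maximum. This arc has constant colour $b$, as one sees by following the diagram down from its top. So $a$ becomes $2b-a$, and $a-b$ only changes sign. The same argument applies to the minima. ∎

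Going down through $\sigma_i$, the colours in positions $i,i+1$ change by $(x,y)\mapsto(y,2y-x)$. Modulo 7, we obtain the colourings
$$T:\quad(0,1,1)\xrightarrow{\ \sigma_1^2\ }(2,3,1)\xrightarrow{\ \sigma_2^{-3}\ }(2,2,0),$$
$$T':\quad(1,1,0)\xrightarrow{\ \sigma_2^{-3}\ }(1,4,3)\xrightarrow{\ \sigma_1^2\ }(0,3,3).$$
In both cases the two free ends have colour $0$.

Tie a small copy of either tangle into a monotone arc of a closed curve with one maximum, and colour the rest of the curve $0$. The resulting knots have
$$\kappa=\pm2\ \text{ for }T,\qquad \kappa=\pm3\ \text{ for }T'.\tag{$*$}$$

### The examples

Work in a standard ball $V$ around a short arc of $B$. Take a meridian of $B$, tilted so that a short arc of it is the graph in a box $Q\subset V$. Outside $Q$, tie in a small copy of $T$ or of $T'$. Call the resulting book knots $R$ and $R'$.

Now replace the graph in $Q$ by one with the same ends, with increment smaller by $2\pi$, and with two critical points very close to its ends. Call the results $P$ and $P'$. They are isotopic in $V$, they have degree $0$ and two maxima each, and they miss the page through the middle of the original graph.

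By Lemma 2.3, one raising tip move turns $P$ into $R$ with a zigzag, and one turns $P'$ into $R'$ with a zigzag. These two knots are book link isotopic by Lemmas 5.1 and 2.3. By Proposition 2.2, $P$ and $P'$ therefore become book link isotopic after one stabilization each. All of this takes place in $V$.

On the other hand, $P\not\simeq P'$. The universal cover of $Y\setminus B$ is $\widetilde\Sigma\times\mathbb R\cong\mathbb R^2\times\mathbb R$, and $p$ lifts to the height function. Both knots are contractible in $V\setminus B$. So a book link isotopy between them would lift to an isotopy through Morse knots in $\mathbb R^3$. This contradicts $(*)$ and Lemma 5.2.

Finally, choose $k+n$ disjoint standard balls along $B$. Let $\lambda_0$ consist of $k$ copies of $P$, all missing the same page, and $n$ meridians of $B$, with one component in each ball. Define $\lambda_1$ in the same way using $P'$.

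These links have the same type. Both have braid index exactly $n$, since one page meets them in $n$ points and each braided component meets every page. They become book link isotopic after $k$ stabilizations of each.

Consider any sequence of Markov moves from $\lambda_0$ to $\lambda_1$, even one that ignores orientations and numbering. It carries each copy of $P$ to a copy of $P'$. Since $P\not\simeq P'$, at least one move occurs on that component. Each such move changes its degree by $\pm1$, and the degree is $0$ at both ends. So at least two moves occur on each of these $k$ components, and the sequence has length at least $2k$. ∎
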